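\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cone}{\mathfrak{C}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ob}{Ob}

\title{Local invariants of curves and TQFT\\ without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryan and Pandharipande showed that the local Gromov-Witten invariants
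of curves in Calabi-Yau threefolds are the values on closed surfaces of
a semisimple TQFT over $\Q[[t]]$. We give a proof which uses neither
relative stable maps nor a degeneration formula. By taking divisors of
rational functions, we write the class to be integrated as the
exponential of a universal combination of branch points. The theorem
then follows from Frobenius' formula for Hurwitz numbers.
\end{abstract}

\section{Notation and results}

The multiple covers of a suitably rigid curve in a Calabi-Yau threefold
contribute to Gromov-Witten theory through integrals over the space of
stable maps to the curve. Our subject is the dependence of these
integrals on the genus of the curve.

We work over $\C$, with rational Chow groups \cite{Vistoli}. Fix
$d\geq1$, and let $X$ be a non-singular projective connected curve of
genus $g$. Let $M$ be the stack of degree $d$ stable maps $f:C\to X$,
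where $C$ may be disconnected but no connected component is contracted.
A \textbf{branch point} of $f$ is a point over which $f$ is not
\'etale. The branch points support an effective divisor which varies
algebraically with $f$, and whose degree $b$ is the expected dimension
\cite{FP}. Thus $M$ is a disjoint union of proper Deligne-Mumford
stacks $M_b$. A class on $M$ means a class on each $M_b$.

Let $\pi:U\to M$ be the universal curve and $f:U\to X$ the universal
map. The \textbf{local invariants} are the coefficients of
\[
Z_d(g)=\sum_{b\geq0}t^b\int_{[M_b]^{vir}}c(I),\qquad
I=-R\pi_*f^*(K_X\oplus\OO_X).
\]

A $1+1$-dimensional TQFT over a ring $R$ is a symmetric monoidal
functor from oriented $2$-dimensional cobordisms to $R$-modules. It is
\textbf{semisimple} if its Frobenius algebra has a basis of orthogonal
idempotents, on each of which the counit is invertible. We prove the
two main results of \cite{BP}.

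\begin{theorem}\label{thm:TQFT}
There is a semisimple $1+1$-dimensional TQFT over $\Q[[t]]$ whose value
on the closed surface of genus $g$ is $Z_d(g)$, for every $g\geq0$.
\end{theorem}

\begin{theorem}\label{thm:structure}
There are series $\lambda_\rho\in\Q[[t]]$, indexed by the irreducible
representations $\rho$ of $S_d$, such that for every $g\geq 0$
\[
Z_d(g)=\sum_\rho\lambda_\rho^{\,g-1},\qquad
\lambda_\rho(0)=\left(\frac{d!}{\dim\rho}\right)^2 .
\]
\end{theorem}

The proof in \cite{BP}, which is followed in \cite{BP2}, defines
relative invariants, derives gluing laws from J.~Li's theory of
expanded degenerations \cite{Li1,Li2}, deduces the TQFT axioms, and
lifts idempotents from $t=0$. None of these steps occurs below. Besides
basic intersection theory, we use the definition of the virtual class,
the branch divisor, Mumford's formula (\ref{eq:GRR}), and Frobenius'
formula (\ref{eq:Frob}).

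The one geometric observation is that a stable map deforms
independently over its different branch points. It implies that
$c(I)\cap[M]^{vir}$ is an exponential (Theorem~\ref{thm:exp}), and the
characters of $S_d$ then diagonalize the answer to all orders in $t$ at
once. We do not treat the relative invariants of \cite{BP}, which do
not appear in either theorem.

The closest earlier work is that of Nesterov and Nesterov--Schimpf
\cite{N,NS}, who refine the Gromov-Witten/Hurwitz correspondence of
\cite{OP} by writing Gromov-Witten cycles in terms of Hurwitz cycles.
Proposition~\ref{prop:vir} is a version of their formula with
unspecified coefficients, and for this reason it needs no master space.
The product decomposition of deformation spaces is found in Vakil
\cite{Vakil}. Our exponentials are modelled on Lehn's formula for
Hilbert schemes \cite{Lehn}. The principle that locality forces a
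universal exponential form is familiar from
\cite{EGL,Li3,Rennemo,Okounkov}, and in Hopf-algebraic terms from
\cite{Pardon,Behrend2}. For a related formula for stable pairs on local
curves, see \cite{Schimpf}.

\section{Germs and exponential classes}\label{sec:germs}

Let $x$ be a branch point of $f$, with local coordinate $z$. Over a
small disc about $x$, the domain consists of a compact nodal curve $A$
contracted to $x$ (possibly empty or disconnected) and of discs mapping
by $z=v^{\mu_i}$. Some centers of these discs are glued to one another
or to $A$. The \textbf{germ} $\xi$ of $f$ at $x$ consists of $A$, the
partition $\mu\vdash d$, and this gluing pattern. It involves neither
$X$ nor $z$, and it determines $f$ over the disc up to isomorphism. Its
\textbf{weight} $b(\xi)>0$ is the multiplicity of $x$ in the branch
divisor.

Germs of a given weight have finitely many dual graphs. Those with a
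given graph are parameterized by a finite stack quotient of a product
of moduli spaces of non-singular pointed curves. A \textbf{family} is
an integral locally closed substack of such a quotient. We identify
families which share a dense open subset.

\begin{definition}
For families $W_1,\dots,W_k$, let
\[
S(W_1,\dots,W_k)\subset M\times X^k
\]
be the reduced closure of the locus of $(f,x_1,\dots,x_k)$ such that
the $x_i$ are distinct, are all the branch points of $f$, and carry
germs in $W_i$.
\end{definition}

Before closure, this locus maps to $X^k\times\prod W_i$ with finite
fibers. The map has a local section through every point, since a small
motion of the points and germs is realized by regluing the discs. Hence
every component of $S$ dominates $X^k\times\prod W_i$ and has dimension
$\sum(\dim W_i+1)$, and shrinking the $W_i$ does not change $S$.

Let $\V$ be the space of linear combinations of families, finite in
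each weight, with coefficients in $\Q[K]/(K^2)$. Let $K_i$ be the
canonical class of the $i$th factor of $X^k$, and let $p$ be the
projection forgetting $X^k$. Define symmetric $\Q$-multilinear brackets
on $\V$, with values in $A_*(M)$, by
\[
\br{K^{a_1}W_1,\dots,K^{a_k}W_k}
=p_*\big(K_1^{a_1}\cdots K_k^{a_k}\cap[S(W_1,\dots,W_k)]\big).
\]
With $k$ copies of $\delta$ in the $k$th term, set
\[
\br{e^\delta}=\sum_{k\geq0}\frac1{k!}\br{\delta,\dots,\delta},\qquad
\br{\epsilon\,e^\delta}=\sum_{k\geq0}\frac1{k!}
\br{\epsilon,\delta,\dots,\delta}.
\]
Only finitely many terms contribute on each $M_b$.

\begin{theorem}\label{thm:exp}
There is a $\delta\in\V$, independent of $X$, with
\[
c(I)\cap[M]^{vir}=\br{e^\delta}.
\]
\end{theorem}

Section~\ref{sec:TQFT} uses only this statement. To prove it, we also
need brackets on three stacks $Y$ over $M$, whose points
\textbf{decorate} the germs.

\medskip\noindent\emph{Marked germs.}
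The first two are $U$ and the stack $\iota:N\to M$ of maps with a
chosen node and an ordering of its branches. Let $\omega$ be the
relative dualizing sheaf on $U$, and let $L_1,L_2$ be the cotangent
lines of the branches on $N$. Locally, $N$ is the zero locus in $M$ of
the smoothing parameter $u$ of the node. A point of $U$ or $N$ lying
over a branch point marks the germ there. A family of marked germs is
an integral locally closed substack of the universal reduced fiber, or
of the stack of ordered nodes, over a family $W$ which it dominates.

\medskip\noindent\emph{Germs with an obstruction vector.}
Let $\LL_f=[f^*K_X\to\Omega_C]$, in degrees $-1$ and $0$. The
obstruction space at $f$ is $\Ob_f=\mathrm{Ext}^2(\LL_f,\OO_C)$. A
global resolution of the obstruction theory provides a vector bundle
$q:E\to M$ surjecting onto $\Ob$ and a cone $\cone\subset E$, and the
virtual class is defined by
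\[
q^*[M]^{vir}=[\cone],
\]
see \cite{LT,BF,GP}. Our third stack is $E$.

By Serre duality, $\Ob_f$ is dual to $H^0(\ker(df)\otimes\omega_C)$.
Near a branch point, let $P\subset A$ be the set of points at which
discs with $\mu_i=1$ are attached. The kernel of
$df:f^*K_X\to\Omega_C$ consists of the sections on $A$ vanishing twice
at $P$ and once at the other attaching points. Hence
\[
\Ob_f=\bigoplus_x O_{\xi_x}\otimes T_xX,\qquad O_\xi=H^1(A,\OO_A(P)).
\]
A point of $E$ thus decorates each germ $\xi$ with a vector of $O_\xi$,
well defined up to scale. After a family $W$ is shrunk, the $O_\xi$
form a vector bundle $O_W$. A decorated family is an integral cone in
$O_W$ dominating $W$.

\medskip
In each case we define $S\subset Y\times X^k$, the space $\V_Y$, and
the brackets as before, and every component of $S$ again dominates the
product of the families. For $Y=U$ or $N$, exactly one entry of a
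bracket is marked, and the others lie in $\V$.

A \textbf{universal series of shift} $b_0\geq0$ is an expression
\[
F(\delta)=\sum_{j\geq0}\frac1{j!}F_j(\delta,\dots,\delta),
\]
where the $F_j$ are symmetric, $\Q[K]$-multilinear, and independent of
$X$, and $F_j(W_1,\dots,W_j)\in\V_Y$ has weight $b_0+\sum b(W_i)$.

Let $V$ be a decorated family, placed at a point $x_0$. Consider a rule
$h$ giving, on every $S(V,W_1,\dots,W_k)$, a generically nonzero
rational section of a fixed product of powers of $K_{X,x_0}$ and of
those of $\omega,L_1,L_2$ which are defined. We call $h$
\textbf{natural} if its values are preserved by all isomorphisms of
decorated maps over discs about $x_0$, including those which change the
coordinate on the disc.

\begin{proposition}\label{prop:local}
\emph{(i)} There is an $\epsilon\in\V_E$, independent of $X$, with
$[\cone]=\br{e^\epsilon}$.

\emph{(ii)} Let $D(W_1,\dots,W_k)$ be one of the following cycles:
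\begin{enumerate}
\item[(a)] the divisor of a natural $h$ on $S(V,W_1,\dots,W_k)$;
\item[(b)] the divisor of $df:f^*K_X\to\omega$ on those components of
$\pi^{-1}S(W_1,\dots,W_k)$ where $df\not\equiv0$;
\item[(c)] the divisor of $u$ on those local branches of
$S(W_1,\dots,W_k)$ where $u\not\equiv0$, viewed as a cycle on
$N\times X^k$.
\end{enumerate}
Extend $D$ multilinearly, with $K$ in the $i$th entry acting as $K_i$.
Then
\[
\sum_{k\geq0}\frac1{k!}\,p_*D(\delta,\dots,\delta)=\br{F(\delta)\,e^\delta}
\]
for a universal series $F$, of shift $b(V)$ in case (a) and $0$
otherwise.
\end{proposition}

The term $F_j$ records the components of the divisor along which $j$ of
the points $x_1,\dots,x_k$ meet $x_0$ or the image of the marking. The
proof is in Appendix~\ref{app}. We will apply the Proposition by
integrating $F$ as a vector field.

\begin{lemma}\label{lem:flow}
Let $F$ be a universal series from $\V$ to $\V$, or from $\V_E$ to
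$\V_E$. Suppose that its shift is positive, or that $F_1$ is nilpotent
in each weight. Then for any initial value, $\delta'(s)=F(\delta(s))$
has a solution which is polynomial in $s$ in each weight, and
\[
\frac{d}{ds}\br{e^{\delta}}=\br{F(\delta)\,e^{\delta}}.
\]
\end{lemma}

\textsc{Proof:} In weight $b$ the equation reads
$\delta_b'=\Lambda\delta_b+(\text{a polynomial in }\delta_1,\dots,\delta_{b-1})$,
with $\Lambda$ zero or nilpotent. Solve it by induction on $b$. The
last formula is the Leibniz rule. \qed

\section{The virtual class}\label{sec:vir}

Define $q^*:\V\to\V_E$ by sending $W$ to the whole bundle $O_W$. Then
\[
\br{e^{q^*\delta}}=q^*\br{e^\delta}.
\]
We will move the element $\epsilon$ of Proposition~\ref{prop:local}(i)
into $q^*\V$ without changing its exponential.

Let $V\subset O_W$ be a decorated family, and let $h$ be a nonzero
rational function on $V$, homogeneous of degree $a$. Evaluating $h$ on
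the obstruction vector at $x_0$ gives a natural section of
$K_{X,x_0}^{-a}$. So $\dv(h)+aK_0\cap[S]$ is rationally equivalent to
zero. Adding $aKV$ to the series of Proposition~\ref{prop:local}(ii)(a),
we obtain a universal series $F^h$ of shift $b(V)$ with
\begin{equation}\label{eq:relation}
\br{F^h(\epsilon)\,e^\epsilon}=0\qquad\text{for all }\epsilon\in\V_E .
\end{equation}
Its constant term is
\begin{equation}\label{eq:leading}
F^h_0=\dv_V(h)+aKV+(\text{cones over families of dimension}<\dim W),
\end{equation}
where $\dv_V(h)$ is the part of the divisor of $h$ on $V$ which
dominates $W$. Indeed, if a cone over $W'$ occurs in $F_0^h$, then
$S(W',\dots)\subset S(W,\dots)$, so $W'=W$ or $\dim W'<\dim W$. Over a
dense open subset of $S(W,\dots)$, the stack $S(V,\dots)$ maps smoothly
to the product of its cones once $T_X$ is locally trivialized. Orders
of vanishing along cones over $W$ may therefore be computed on $V$.

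\begin{lemma}\label{lem:span}
In each weight, $\V_E$ is spanned over $\Q[K]$ by $q^*\V$ and the
elements $F^h_0$.
\end{lemma}

\textsc{Proof:} We treat the cones in $O_W$ by induction on $\dim W$,
so we may ignore the last term of (\ref{eq:leading}). The relations
$F_0^h=0$ with $a=0$ are rational equivalence on $\PP(O_W)$ over the
generic point of $W$. By the projective bundle theorem, they make any
two cones of the same dimension positive multiples of one another. (In
the lowest dimension, the only cone is the zero section.)

If $V$ is not the zero section, take a linear form which is not
identically zero on any component of its geometric generic fiber, and
let $h$ be the norm of this form down to the generic point of $W$. Then
$\dv_V(h)$ is effective and nonzero, and is equivalent to $-aKV$. So
every cone other than $O_W$ is equivalent to a $\Q[K]$-multiple of a
cone of larger dimension, and hence of $O_W=q^*W$. \qed

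\begin{proposition}\label{prop:vir}
There is a $\delta\in\V$, independent of $X$, with
$[M]^{vir}=\br{e^\delta}$.
\end{proposition}

\textsc{Proof:} Suppose that $[\cone]=\br{e^\epsilon}$ and that
$\epsilon$ lies in $q^*\V$ in weights less than $b$. For $b=1$ this is
Proposition~\ref{prop:local}(i). By Lemma~\ref{lem:span}, there is a
$\Q[K]$-combination $F$ of series $F^h$ of shift $b$ with
$\epsilon_b+F_0\in q^*\V$. Follow the flow of $F$ from $s=0$ to $s=1$.
By Lemma~\ref{lem:flow} and (\ref{eq:relation}), the class
$\br{e^\epsilon}$ does not change. The terms of weight less than $b$
stay fixed, and $\epsilon_b$ becomes $\epsilon_b+F_0$.

Doing this for $b=1,2,\dots$ gives
$[\cone]=\br{e^{q^*\delta}}=q^*\br{e^\delta}$. No choice involved $X$,
and $q^*$ is injective on Chow groups. \qed

\section{The integrand}\label{sec:integrand}

Let $w=c_1(\omega)$ and $\psi_i=c_1(L_i)$. For a vector bundle $G$ on
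$X$ and a class $\alpha\in A_*(M)$, Mumford's Grothendieck-Riemann-Roch
formula (\cite[\S5]{Mumford}, see also \cite{FaP,CG}) reads
\begin{multline}\label{eq:GRR}
\ch(R\pi_*f^*G)\cap\alpha=
\pi_*\Big(\ch(f^*G)\,\frac{w}{e^w-1}\cap\pi^*\alpha\Big)\\
+\iota_*\big(\ch(f^*G)\,\Theta(\psi_1,\psi_2)\cap\iota^!\alpha\big),
\end{multline}
where
\[
\Theta=\frac12\sum_{j\geq1}\frac{B_{2j}}{(2j)!}\,
\frac{\psi_1^{2j-1}+\psi_2^{2j-1}}{\psi_1+\psi_2}.
\]
Here $\iota^!$ is the Gysin map of the boundary divisor $u=0$ of the
stack of nodal curves, with normal bundle $(L_1\otimes L_2)^{-1}$. The
formula holds for any family of nodal curves over a non-singular
projective base, and the images of such bases span $A_*(M)$.

Take $G=K_X\oplus\OO_X$, so that $\ch(f^*G)=2+K$. Since $K^2=0$, the
series $(2+K)\,w/(e^w-1)$ takes the value $2$ at $w=K$. This is where
the Calabi-Yau condition enters. We may therefore write the series as
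$2+(w-K)\,\Phi(w,K)$. As $\pi_*\pi^*=0$,
\begin{equation}\label{eq:chI}
\ch(I)\cap\alpha=-\pi_*\big(\Phi\cdot(w-K)\cap\pi^*\alpha\big)
-\iota_*\big((2+K)\,\Theta\cap\iota^!\alpha\big).
\end{equation}

\begin{lemma}\label{lem:log}
There is a universal series $F$ of shift $0$, with $F_1$ nilpotent in
each weight, such that for all $\delta\in\V$
\[
\log c(I)\cap\br{e^\delta}=\br{F(\delta)\,e^\delta}.
\]
\end{lemma}

\textsc{Proof:} Call a class on $M$, $U$ or $N$, depending on $\delta$,
\emph{good} if it equals $\br{F(\delta)e^\delta}$ for a universal
series of shift $0$. We follow the operations in (\ref{eq:chI}).

\emph{Multiplication by $K$, $w$, $\psi_1$ or $\psi_2$ preserves good
classes.} For $K$ this is clear. Let $L$ be $\omega$, $L_1$ or $L_2$,
and let $V$ be a marked family. If $L$ is the cotangent line at the
center of a disc $z=v^{\mu_i}$, then $dz\mapsto(dv)^{\mu_i}$ is a
natural section of $L^{\mu_i}\otimes K_X^{-1}$. Otherwise $L$ is a
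cotangent line to a branch of $A$, or the residue line at a node. It is
then pulled back from $V$, where some positive power of it has a
nonzero rational section. In both cases some $L^n\otimes K_X^{-a}$ with
$n>0$ has a natural section. Proposition~\ref{prop:local}(ii)(a) gives
\[
c_1(L)\cap\br{V e^\delta}=\br{F^V(\delta)\,e^\delta}
\]
with $F^V$ of shift $b(V)$. Now substitute $F^V(\delta)$ for each $V$
in the given series.

\emph{The class $(w-K)\cap\pi^*\br{e^\delta}$ is good.} On the
components of $\pi^{-1}S(W_1,\dots,W_k)$ where $df\not\equiv0$, the
class $w-K$ is represented by $\dv(df)$, and case (b) of the
Proposition applies. The other components make up the loci $S$ in which
one $W_j$ is replaced by a component of the universal contracted curve
over $W_j$. They sum to a good class, which stays good on
multiplication by $w-K$.

\emph{The class $\iota^!\br{e^\delta}$ is good.} The branches of
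$S(W_1,\dots,W_k)$ where $u\not\equiv0$ contribute $\dv(u)$, and case
(c) applies. The other branches make up the loci $S$ in which one $W_j$
is replaced by a component of the stack of ordered nodes over $W_j$.
They contribute $-\psi_1-\psi_2$ times a good class.

\emph{The maps $\pi_*$ and $\iota_*$ preserve good classes.} They
replace a marked family $V$ over $W$ by $\deg(V/W)\,W$, or by zero if
$\dim V>\dim W$.

Give $K^aW$ the degree $\dim W+1-a$, so that the dimension of a bracket
is the sum of the degrees of its entries. All the identities above are
homogeneous, so $\ch_n(I)\cap\br{e^\delta}$ is given by a series which
lowers total degree by $n$. Degrees are bounded in each weight. We may
therefore sum these series according to
\[
\log c(I)=\sum_{n\geq1}(-1)^{n-1}(n-1)!\,\ch_n(I),
\]
and the resulting $F_1$ is nilpotent in each weight. \qed

\medskip
\textsc{Proof of Theorem~\ref{thm:exp}:} Let $\delta(s)$ be the flow of
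the series of Lemma~\ref{lem:log}, starting at the element of
Proposition~\ref{prop:vir}. The class $\alpha(s)=\br{e^{\delta(s)}}$
satisfies $\alpha'=\log c(I)\cap\alpha$ and $\alpha(0)=[M]^{vir}$.
Hence $\alpha(1)=c(I)\cap[M]^{vir}$. \qed

\section{The TQFT}\label{sec:TQFT}

Let $\zz(\mu)$ be the order of the centralizer of a permutation of
cycle type $\mu$. Consider the possibly disconnected degree $d$ covers
of $X\setminus\{x_1,\dots,x_k\}$ with monodromy of type $\mu^i$ about
$x_i$. Frobenius' formula (see \cite[\S0]{OP}) states that their
number, with weights $1/|\Aut|$, is
\begin{equation}\label{eq:Frob}
\sum_\rho\left(\frac{d!}{\dim\rho}\right)^{2g-2}\,
\prod_{i=1}^k\frac{d!\,\chi_\rho(\mu^i)}{\zz(\mu^i)\dim\rho}.
\end{equation}

\textsc{Proof of Theorem~\ref{thm:structure}:} We take degrees in
Theorem~\ref{thm:exp}. The only brackets of dimension zero are the
$\br{K\xi_1,\dots,K\xi_k}$ in which each family is a single germ
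$\xi_i$. The degree of such a bracket is $(2g-2)^k$ times the weighted
number of stable maps with germs $\xi_i$ at $k$ general points.

Let $\Aut\xi$ be the finite automorphism group of the map to a disc
determined by $\xi$. A stable map with germs $\xi_i$ is a cover of the
punctured curve together with, for each $i$, one of the
$\zz(\mu(\xi_i))$ identifications with $\xi_i$ over the punctured disc,
taken modulo $\Aut\xi_i$. By (\ref{eq:Frob}),
\[
\deg\br{K\xi_1,\dots,K\xi_k}=
\sum_\rho\left(\frac{d!}{\dim\rho}\right)^{2g-2}\prod_{i=1}^k
(2g-2)\,\frac{d!\,\chi_\rho(\mu(\xi_i))}{|\Aut\xi_i|\dim\rho}.
\]
Let $c_\xi\in\Q$ be the coefficient of $K\xi$ in $\delta$, and put
\[
\nu_\rho=\frac{d!}{\dim\rho}\,\exp\left(\sum_\xi c_\xi\,
\frac{d!\,\chi_\rho(\mu(\xi))}{|\Aut\xi|\dim\rho}\;t^{b(\xi)}\right).
\]
The characters of $S_d$ are rational and weights are positive, so
$\nu_\rho\in\Q[[t]]$ has constant term $d!/\dim\rho$. Summing over $k$
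with the factors $1/k!$ gives
\[
Z_d(g)=\sum_\rho\nu_\rho^{\,2g-2}.
\]
Take $\lambda_\rho=\nu_\rho^2$. \qed

\medskip
\textsc{Proof of Theorem~\ref{thm:TQFT}:} Assign to the circle the free
$\Q[[t]]$-module with basis $\{e_\rho\}$. Assign to a connected
cobordism $\Sigma$ from $m$ circles to $n$ circles the map
\[
\sum_\rho\nu_\rho^{-\chi(\Sigma)}\;e_\rho^{\otimes n}\otimes(e_\rho^*)^{\otimes m},
\]
and to disjoint unions the tensor products. The cylinder gives the
identity, and Euler characteristics add under gluing along circles, so
this is a TQFT. Its value in genus $g$ is $Z_d(g)$. The elements
$e_\rho/\nu_\rho$ form a basis of orthogonal idempotents, with counits
$\lambda_\rho^{-1}$. \qed

\begin{remark}
The power sums $Z_d(g)$ determine the $\lambda_\rho$ up to order, so
this TQFT is isomorphic to that of \cite{BP}. At $t=0$ its Frobenius
algebra is the center of $\Q[S_d]$.
\end{remark}

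\begin{remark}
As a check, we compute the first order term for $d\geq2$. The only germ
of weight $1$ is the simple branch point $T$. We have
$\Phi=-1+(w-2K)/6+\cdots$, and $w=K/2$ at a simple ramification point.
By (\ref{eq:chI}), $\delta_1=(1+K/4)\,T$, and so
\[
\lambda_\rho=\left(\frac{d!}{\dim\rho}\right)^2
\left(1+\binom d2\frac{\chi_\rho(2,1^{d-2})}{\dim\rho}\,\frac t2+\cdots\right).
\]
For $d=2$ this is $4\pm2t+\cdots$, in agreement with the closed formula
stated in \cite{BP}.
\end{remark}

\appendix
\section{The proof of Proposition~\ref{prop:local}}\label{app}

Multiplicities of cycles can be read in analytic charts. Let $y\in Y$
be a point whose marking, if it has one, lies over a branch point.
Choose small disjoint discs $\Delta_1,\dots,\Delta_m$ about the branch
points, and let $\xi_1,\dots,\xi_m$ be the decorated germs.

\begin{lemma}\label{lem:product}
A chart of $Y$ at $y$ has the form
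$Y_{\xi_1}\times\dots\times Y_{\xi_m}\times\C^r$. The factor
$Y_{\xi_i}$ carries the decorated map over $\Delta_i$ and depends only
on $\xi_i$. The last factor affects neither the map nor the
decorations. For $Y=E$, the cycle $[\cone]$ is the product of $[\C^r]$
with cycles on the $Y_{\xi_i}$, each depending only on $\xi_i$.
\end{lemma}

\textsc{Proof:} Outside smaller discs, a deformation of $f$ over any
germ of an analytic space is an unramified cover, so it is uniquely
trivial. Restricting to the discs and regluing are thus inverse
operations, and the deformation functor of $f$ is the product of those
of its restrictions (compare \cite[\S4]{Vakil}). Each factor is a
retract of a representable functor, so it is represented by a germ
$M_{\xi_i}$. This settles $Y=M$. For $U$ and $N$, replace one factor by
its universal curve or its locus of ordered nodes.

The obstruction theory is the map $R\pi_*(\LL_f\otimes\omega)\to\LL_M$
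induced by the Kodaira-Spencer map $\LL_f\to\pi^*\LL_M[1]$. Since
$\LL_f$ is acyclic where $f$ is \'etale, its source is a direct sum
over the discs. The family over $\Delta_i$ is pulled back from
$M_{\xi_i}$, hence so are the $i$th summand and its Kodaira-Spencer
map. The obstruction theory is therefore the product of obstruction
theories on the $M_{\xi_i}$.

Over a local ring, a finite free complex is the sum of a minimal
complex and a trivial one. So $E=\bigoplus E_i\oplus\OO^r$, where $E_i$
comes from the minimal resolution on $M_{\xi_i}$ and $\OO^r$ maps to
zero in $\Ob$. Let $Y_{\xi_i}$ be the germ of $E_i$ at the given
obstruction vector. The scale of this vector is immaterial, because
$z\mapsto cz$ lifts to the domain, fixes $A$, and rescales the vector
by $c$. The claim on $[\cone]$ holds because the normal cone of a
product is the product of the normal cones. \qed

\medskip
Consider cycles $D$ on $Y\times X^k$, given for all $X$ and all lists
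of families. Assume that they are locally of pure dimension and are
supported where the points $x_j$ and the marking lie over branch
points. At any point of that locus, let $J_i$ be the sublist of entries
whose point $x_j$ is the center of $\Delta_i$. We call $D$
\textbf{local} if near every such point
\begin{equation}\label{eq:local}
D=D(\xi_1,J_1)\times\dots\times D(\xi_m,J_m)\times[\C^r],
\end{equation}
where $D(\xi,J)$ is a germ of a cycle on $Y_\xi\times\Delta^J$
depending only on $\xi$ and $J$.

By Lemma~\ref{lem:product}, $[\cone]$ is local (only the empty list is
used). The cycles $[S]$ are local, because their defining conditions
are imposed disc by disc and closure commutes with products. The
divisors (a), (b), (c) are local as well: each of $h$, $df$, $u$ is
pulled back from the one \emph{distinguished} factor containing $x_0$
or the marking, and its divisor is determined by the data of that
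factor. In case (a) we count $(V,h)$ as an entry of the list.

For a family $V$ and $\xi\in V$, let
$\Pi(V)\subset Y_\xi\times\Delta^J$ be the locus where there is a
single branch point, its germ lies in $V$, and all $x_j$ with $j\in J$
coincide with it. If $D(\xi,J)=n\,[\Pi(V)]$ for general $\xi\in V$,
with $n$ constant, set $n(V,J)=n$. Otherwise set $n(V,J)=0$. These
numbers do not depend on $X$.

\begin{lemma}\label{lem:components}
If $D$ is local, then
\[
D=\sum_{m\geq0}\frac1{m!}\sum_{\sigma,\,V_1,\dots,V_m}\;
\prod_{i=1}^m n(V_i,J_i)\cdot\sigma_*[S(V_1,\dots,V_m)].
\]
Here $\sigma$ runs over the maps $\{1,\dots,k\}\to\{1,\dots,m\}$, the
$J_i$ are the fibers of $\sigma$, and $\sigma_*$ is the push-forward
along the induced map $X^m\to X^k$.
\end{lemma}

\textsc{Proof:} Let $\Gamma$ be a component of $D$. On a connected
finite \'etale cover of a dense open subset of $\Gamma$, we may number
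the branch points. The $J_i$ are then constant, and each $\xi_i$ sweeps
out a family $V_i$. Near a general point, $D$ is a nonzero multiple of
the non-singular $\Gamma$. So each factor $D(\xi_i,J_i)$ is a nonzero
multiple of a non-singular germ contained in $\Pi(V_i)$.

In particular, $D(\xi,J_i)\neq0$ for general $\xi\in V_i$. By
(\ref{eq:local}), the support of $D$ contains the whole image of
$S(V_1,\dots,V_m)$, and this image contains $\Gamma$. Hence $\Gamma$ is
a component of the image, and $D(\xi_i,J_i)=n_i(\xi_i)[\Pi(V_i)]$ for
some numbers $n_i(\xi_i)$. Their product is the coefficient of
$\Gamma$, and every component of $S(V_1,\dots,V_m)$ dominates
$\prod V_i$. So each $n_i$ is generically constant and equals
$n(V_i,J_i)$.

Conversely, if all the $n(V_i,J_i)$ are nonzero, then (\ref{eq:local})
shows that every component of the image of $S(V_1,\dots,V_m)$ occurs in
$D$ with coefficient $\prod n(V_i,J_i)$. The factor $1/m!$ accounts for
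the numberings of the branch points. \qed

\medskip
\textsc{Proof of Proposition~\ref{prop:local}:} For $D=[\cone]$,
Lemma~\ref{lem:components} says that $[\cone]=\br{e^\epsilon}$ with
$\epsilon=\sum_{V'} n(V',\emptyset)\,V'$.

For the divisors, every factor other than the distinguished one is a
factor of $[S]$. There $n(V',J)$ is $1$ if $J$ is the one-entry list
$(V')$, and $0$ otherwise. Using the numbers of the distinguished
factor, define
\[
F_j(W_1,\dots,W_j)=\sum_{V'}n(V',J)\,V',\qquad J=(W_1,\dots,W_j),
\]
with $(V,h)$ added to $J$ in case (a). It has the required weight, by
the continuity of the branch divisor. Lemma~\ref{lem:components}
becomes
\[
D(W_1,\dots,W_k)=\sum_{J\subset\{1,\dots,k\}}
\big[S\big(F_{|J|}((W_j)_{j\in J}),\,(W_j)_{j\notin J}\big)\big],
\]
where the points $x_j$ with $j\in J$ sit at the first branch point.
Their classes $K_j$ all restrict to the class $K$ of that point.
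Summing over $k$ with the factors $1/k!$ yields
$\br{F(\delta)e^\delta}$.

It remains to see that the sums over $V'$ are finite in each weight. A
permutation is a product of at most $d-1$ transpositions, so any germ
extends to a stable map to $\PP^1$ with at most $d-1$ further branch
points, all simple. These are unobstructed, and their factors have
$n=1$ (for the divisors, add them to the list). Hence each $V'$ with
$n(V',J)\neq0$ occurs in a component of one of finitely many algebraic
cycles for $X=\PP^1$. \qed

\end{document}
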